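\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{\bf On the Hadwiger number\\ of dense random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as, Catlin and Erd\H{o}s located the order of the largest complete
minor of almost every $n$-vertex graph within an interval of length
$\Theta(n/\log n)$. We prove that in $G(n,m)$, with $m/\binom n2$ bounded away
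from $0$ and $1$, it is asymptotically almost surely one of two explicit
consecutive integers. We also show that its fluctuations in $G(n,p)$, for
fixed $p$, are bounded in probability. Two values suffice for a set of $n$ of
logarithmic density one, while along other sequences the distribution is a
rounded Gaussian.
\end{abstract}

\section{Introduction}

Throughout, $p=p(n)$ lies in a fixed compact subinterval of $(0,1)$, and
$q=1-p$. Limits are as $n\to\infty$, and an event holds \emph{a.a.s.} if its
probability tends to $1$.

The \emph{Hadwiger number} $h(G)$, or \emph{contraction clique number}, is the
largest $t$ such that $K_t$ is a minor of $G$. It owes its name to Hadwiger's
conjectured inequality $\chi(G)\le h(G)$. Its value for dense random graphs
also governs the extremal problem for minors. The average degree needed to
force a $K_t$ minor has order $t\sqrt{\log t}$, as shown by
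Kostochka~\cite{Kos} and Thomason~\cite{T84}, and Thomason~\cite{T01} later
proved that dense random graphs give the correct constant.

Our subject is the Hadwiger number of the random graphs $G(n,p)$ and $G(n,m)$.
In 1980, Bollob\'as, Catlin and Erd\H{o}s~\cite{BCE} proved that for each
$d>2$, a.a.s.
\begin{equation}\label{eq:bce}
\frac{n}{\sqrt{\log_2 n}+4}\le h\big(G(n,\tfrac12)\big)
\le\frac{n}{\sqrt{\log_2n-d\log_2\log_2n}} .
\end{equation}
Krivelevich and Sudakov~\cite{KS} found the order of magnitude for sparser
random graphs, and Fountoulakis, K\"uhn and Osthus~\cite{FKO} found the leading
term whenever $np\to\infty$ and $p$ is bounded away from $1$. The interval
in~\eqref{eq:bce} has length $\Theta(n/\log n)$, and we know of no result which
locates $h$ in an interval of smaller order. Vertex exposure shows that the
fluctuations of $h$ are $O(\sqrt n)$, but does not say where $h$ lies.

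For the chromatic number, the size of the fluctuations is the subject of
well-known questions of Erd\H{o}s and Bollob\'as (see~\cite{Bol}).
Heckel~\cite{H21} and Heckel and Riordan~\cite{HR} showed that
$\chi(G(n,\frac12))$ is not concentrated on fewer than $n^{1/2-o(1)}$ values,
for infinitely many $n$. On the other hand, Heckel~\cite{H20} and Heckel and
Panagiotou~\cite{HP} proved one-point and two-point concentration for
equitable and bounded colourings of $G(n,m)$.

We settle the corresponding problem for the Hadwiger number. Our first result,
Theorem~\ref{thm:gnm}, determines $h(G(n,m))$ up to two consecutive values, for
all large $n$. Our second result, Theorem~\ref{thm:gnp}, shows that the number
of edges accounts for the fluctuations of $h(G(n,p))$. Both statements involve
a threshold which we now define.

\subsection{Notation and main results}

Write $M=\binom n2$, $L=\log n$, $x_+=\max\{x,0\}$ and $x!=\Gamma(x+1)$. We use
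$\Ot(x)$ for $O(xL^C)$ with $C$ constant, and $O_P$, $o_P$ for bounds in
probability. The number of edges of the random graph is $e(G)$.

A \emph{model} is a family of disjoint nonempty vertex sets, called
\emph{parts}, such that each part induces a connected graph and every two
parts are joined by an edge. Thus $h(G)$ is the largest number of parts in a
model. Given a positive integer $k$, call a part \emph{small} if it has $k$
vertices and \emph{large} if it has $k+1$. Let $\kappa_j$ be the probability
that $G(j,p)$ is connected, and put
\[
w_1=-\log(1-q^{k^2}),\quad w_2=-\log(1-q^{k(k+1)}),\quad
w_3=-\log(1-q^{(k+1)^2}).
\]
For real $a,b\ge0$ with $ak+b(k+1)\le n$, define
\begin{align*}
N(a,b)&=\frac{n!}{(n-ak-b(k+1))!\;a!\,b!\;k!^a\,(k+1)!^b},\\
W(a,b)&=\binom a2w_1+abw_2+\binom b2w_3,\\
\mu(a,b)&=N(a,b)\,\kappa_k^a\,\kappa_{k+1}^b\,e^{-W(a,b)}.
\end{align*}
For integers $a,b$, the expected number of models in $G(n,p)$ with $a$ small
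and $b$ large parts is $\mu(a,b)$. For $0\le s\le n/k$, let
\[
\varphi_k(s)=\log\mu(s,0)-\frac{D^2}{2Mpq},\qquad\text{where}\quad
D=\binom s2k^2p\,q^{k^2}.
\]
The second term is the correction for fixing the number of edges.

Now let $k$ be the least positive integer with $\varphi_{k+1}(n/(k+1))\ge0$,
and write $\varphi=\varphi_k$. We show in Section~\ref{s:first} that
$k\sim\sqrt{\log_{1/q}n}$, and that $\varphi$ has a unique positive root
$s_1\sim2kLq^{-k^2}$.

Say that $(n,p)$ is \emph{light} if $nq^{(k+1)^2}\le1$, and \emph{heavy}
otherwise. In the light case put $s_*=s_1$. In the heavy case let
$V=snq^{2k^2+k}$ and
\[
\psi(s)=\log\mu\Big(s,\frac{n-sk}{k+1}\Big)
-\Big(\sqrt{V/2}-\sqrt{\varphi(s)_+}\Big)_+^2 ,
\]
and let $s_*$ be the largest $s\in[0,s_1]$ with $\psi(s)\ge0$. In both cases
define
\[
\tau=\tau(n,p)=\frac{n+s_*}{k+1}.
\]

\begin{theorem}\label{thm:gnm}
Suppose that $p=m/M$ is bounded away from $0$ and $1$. For every fixed
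$\eps>0$, a.a.s.
\[
\lfloor\tau-\eps\rfloor\le h(G(n,m))\le\lfloor\tau+\eps\rfloor .
\]
\end{theorem}

The upper bound is proved in Section~\ref{s:upper} and the lower bound in
Section~\ref{ss:proofs}. Note that $h(G(n,m))$ takes a single value a.a.s.\
when $\tau$ stays away from the integers.

For $G(n,p)$, let $Z_n=(e(G)-pM)/\sqrt{Mpq}$, which is asymptotically standard
normal.

\begin{theorem}\label{thm:gnp}
Let $p\in(0,1)$ be fixed. Then $h(G(n,p))=\tau+O_P(1)$. Along any sequence of
$n$ for which $s_*/k\to\infty$ and $ks_*/n\to x\in[0,1)$,
\[
h(G(n,p))=\Big\lfloor\tau+x\sqrt{2p/q}\;Z_n+o_P(1)\Big\rfloor .
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $p\in(0,1)$ be fixed, and let $j\to\infty$ through the integers.
\begin{enumerate}
\item[\textup{(i)}] If $j^5q^{-j^2}\le n\le q^{-(j+1)^2}$, then $h(G(n,p))$ is
a.a.s.\ one of two consecutive values, and equals
$n/(j+1)+(2+o(1))\,q^{-j^2}\log n$. These $n$ form a set of logarithmic density
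one.
\item[\textup{(ii)}] If $n\sim2x^{-1}j^4q^{-j^2}\log(1/q)$ with $x\in(0,1)$
fixed, then no interval of bounded length contains $h(G(n,p))$ a.a.s.
\end{enumerate}
\end{corollary}

These two results are also proved in Section~\ref{ss:proofs}.

\subsection{Plan of the proof}

We will see that an optimal model can be taken to be a partition of the vertex
set into small and large parts. If it has $t$ parts, then $s=(k+1)t-n$ of them
are small. There are two obstructions. The small parts must form a model by
themselves, which is measured by $\varphi$, and it must be possible to add the
large parts, which is measured by $\psi$. The correction term in $\psi$ arises
when there are too few choices for the small parts to reach those which
dominate the first moment. It has the same form as in Derrida's generalised
random energy model~\cite{Der}.

The plain second moment method fails for the number of models, because this
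number is very sensitive to $e(G)$. We follow the idea behind the small
subgraph conditioning method of Robinson and Wormald~\cite{RW}: identify the
statistic which causes the variance, and remove its effect. In dense random
graphs the edge count often plays this role, as observed by Janson~\cite{Jan}.
We remove it by weighting the models, in the manner of Achlioptas and
Peres~\cite{AP}. The use of sub-models as obstructions, and the classification
of pairs of partitions by their common parts, follow the work on colourings
in~\cite{H20,HP}.

Sections~\ref{s:first} and~\ref{s:upper} contain the first moment
calculations. In Section~\ref{s:pair} we define the weights and estimate the
interaction between two partitions. In Section~\ref{s:second} we sum these
estimates, and pass from $G(n,p)$ to $G(n,m)$ by comparing two Gaussian tails.

Put $\delta=n^{-0.9}$. We need two general lemmas.

\begin{lemma}\label{lem:tilt}
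Let $T$ be a sum of at most $n^2$ independent random variables, each
$O(\delta)$ in absolute value, and let $\varsigma^2=\Var T$. Then
$\log\E e^T=\E T+\varsigma^2/2+o(1)$. Under the measure with density
$e^T/\E e^T$, the logarithm of this density has mean $\varsigma^2/2+o(1)$ and
variance $\varsigma^2+o(1)$.
\end{lemma}

\begin{proof}
Expand the cumulant generating function of each summand, and its first two
derivatives, about $0$. Each summand gives an error $O(\delta^3)$, and
$n^2\delta^3=o(1)$.
\end{proof}

The second lemma uses the induction from the Lov\'asz local lemma~\cite{EL}.
Recall that in a \emph{dependency graph}, two disjoint sets of variables with
no edge between them are independent.

\begin{lemma}\label{lem:product}
Let $f_1,\dots,f_J$ take values in $[0,1+\eta]$, with $\E|f_i-1|\le\eta$ and a
dependency graph of maximum degree at most $K$, where $K\ge1$ and
$K^2\eta=o(1)$. For a set $S$ of indices write $\Theta_S=\E\prod_{j\in S}f_j$
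and $\langle H\rangle_S=\E[H\prod_{j\in S}f_j]/\Theta_S$.
\begin{enumerate}
\item[\textup{(a)}] If $H\ge0$ is independent of $(f_j)_{j\notin I}$, where
$|I|=O(K^2)$, then $\langle H\rangle_S\le2\,\E H$.
\item[\textup{(b)}] If $\E\prod_{i\in I}|f_i-1|=O(\delta^{|I|})$ whenever
$|I|\le3$, then
\[
\log\E\prod_{i=1}^Jf_i=\sum_{i=1}^J\log\E f_i
+O\Big(\sum_{i\sim j}|\Cov(f_i,f_j)|+JK^4\delta^3\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first show by induction on $|S|$ that
$\Theta_{S\cup\{i\}}\ge(1-2\eta)\Theta_S$ for $i\notin S$. Let $S'$ be $S$
without the neighbours of $i$. Then
\[
\Theta_S-\Theta_{S\cup\{i\}}\le\eta(1+\eta)^K\Theta_{S'}
\le\eta\Big(\frac{1+\eta}{1-2\eta}\Big)^K\Theta_S\le2\eta\,\Theta_S .
\]
In the same way
$\langle H\rangle_S\le\big((1+\eta)/(1-2\eta)\big)^{|I|}\,\E H$, proving (a).

For (b), take $i\notin S$ and put $\bar f=f_i-\E f_i$, so that
$\Theta_{S\cup\{i\}}/\Theta_S=\E f_i+\langle\bar f\rangle_S$. Let $S_1$ consist
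of the elements of $S$ within distance $2$ of $i$, and let
$S_0=S\setminus S_1$. Then
$\langle\bar f\rangle_S=O\big(|\langle\bar f\prod_{j\in S_1}f_j\rangle_{S_0}|\big)$,
and
\[
\prod_{j\in S_1}f_j=1+\sum_{j\in S_1}(f_j-1)
+O\Big(\sum_{j<l\text{ in }S_1}|f_j-1|\,|f_l-1|\Big).
\]
By independence, $\langle\bar f\rangle_{S_0}=0$, and
$\langle\bar f(f_j-1)\rangle_{S_0}$ equals $\Cov(f_i,f_j)$ if $j\sim i$ and $0$
otherwise. By (a), the remainder contributes $O(K^4\delta^3)$. Adding the
indices one at a time proves (b).
\end{proof}

\section{Expected number of models}\label{s:first}

If $nq^{j^2}\ge3j^2L$ then $\varphi_j(n/j)<0$, since the relevant value of
$\log N$ is at most $nL$ and that of $W$ is at least $(3/2-o(1))nL$. If
$q^{j^2}=n^{-1+o(1)}$ then Stirling's formula gives
\begin{equation}\label{eq:full}
\varphi_j(n/j)=(1+o(1))\,nL-(1+o(1))\,\frac{n^2q^{j^2}}{2j^2}.
\end{equation}
Hence $k\sim\sqrt{\log_{1/q}n}$, $q^{k^2}=n^{-1+o(1)}$,
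$\varphi(n/k)<0$, and
\begin{equation}\label{eq:k}
nq^{(k+1)^2}\le(2+o(1))k^2L\le(1+o(1))\,nq^{k^2}.
\end{equation}
Put
\[
\rho=q^k=e^{-\Theta(\sqrt L)} .
\]
We will repeatedly use that $\Ot(\rho)=o(1)$, while $1/\rho=n^{o(1)}$. A union
bound over cuts shows that $1-\kappa_k$ and $1-\kappa_{k+1}$ are $O(k\rho)$.

\begin{lemma}\label{lem:phi}
Uniformly for $0\le s\le n/k$,
\begin{equation}\label{eq:phiprime}
\varphi'(s)=k\log(n-sk+1)-(1+o(1))\,sq^{k^2}+o(kL).
\end{equation}
The function $\varphi$ has a unique positive root $s_1$, and
$s_1q^{k^2}\sim2kL$. Moreover,
\[
\varphi(s)\ge\tfrac15kL\min\{s,s_1-s\}\quad(s\le s_1),\qquad
\varphi(s)\le-\tfrac12kL(s-s_1)\quad(s\ge s_1).
\]
\end{lemma}

\begin{proof}
Formula~\eqref{eq:phiprime} follows from
$(\log x!)'=\log(x+1)+O(1)$, and uses only that $q^{k^2}=n^{-1+o(1)}$.
Integrating it gives $\varphi(s)=(1+o(1))skL-(\frac12+o(1))s^2q^{k^2}$. Since
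$\varphi(n/k)<0$ there is a positive root, and every positive root satisfies
$sq^{k^2}\sim2kL$. The remaining claims follow from the integrated formula
for $s\le3s_1/4$, and from~\eqref{eq:phiprime} for $s\ge3s_1/4$.
\end{proof}

In the heavy case put
\[
\lambda=\frac{nq^{k(k+1)}}{k+1},\qquad\omega=\rho^{-1/4}.
\]
By~\eqref{eq:k} and the definition of heavy, for $s\le2s_1$ we have
\begin{equation}\label{eq:heavy}
s_1=\Ot(n\rho^2),\qquad\frac1{(k+1)\rho}\le\lambda=\Ot(1/\rho),\qquad
V=\Ot(\lambda).
\end{equation}
In particular $\omega^2$ and $\omega\sqrt V$ are $o(\lambda)$. For $a\le2s_1$
and $b\sim n/k$, differentiation gives
\begin{equation}\label{eq:partials}
\frac{\partial}{\partial a}\log\mu(a,b)=-(1+o(1))\lambda,\qquad
\frac{\partial}{\partial b}\log\mu(a,b)=\Ot(1).
\end{equation}

\begin{lemma}\label{lem:psi}
In the heavy case, $\psi(0)\ge0$ and
$\psi(0)=\varphi_{k+1}(n/(k+1))+\Ot(1)$. For $0\le s\le s'\le2s_1$,
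\[
\psi(s)-\psi(s')=(1+o(1))\lambda(s'-s)+\Ot(\rho^{-1/2})\sqrt{s'-s}.
\]
In particular $\psi(s)-\psi(s')\ge\lambda/2$ if $s'\ge s+1$.
\end{lemma}

\begin{proof}
The difference $\psi(0)-\varphi_{k+1}(n/(k+1))$ is the term $D^2/(2Mpq)$
belonging to $k+1$, which is nonnegative and $\Ot(1)$ by~\eqref{eq:k}. For the
second claim, the first term of $\psi$ is handled by~\eqref{eq:partials}.
Between $s$ and $s'$, both $V$ and $\varphi$ change by $\Ot(s'-s)$. So their
square roots change by $\Ot(\sqrt{s'-s})$, and $\sqrt V=\Ot(\rho^{-1/2})$.
\end{proof}

Thus $s_*$ is well defined, and either $s_*=s_1$ or $\psi(s_*)=0$.

Let $\Pr$ and $\E$ refer to $G(n,p)$. For a family $\sigma$ of disjoint sets,
let $\cM_\sigma$ be the event that $\sigma$ is a model. Suppose that $\sigma$
consists of $s$ small parts, where $sq^{k^2}=O(kL)$, and put
\begin{equation}\label{eq:alpha}
\alpha=\frac{D}{Mpq}=O\Big(\frac{sk^3L}{n^2}\Big)=O\Big(\frac{k^2L}{n}\Big).
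\end{equation}
Conditioning on $\cM_\sigma$ raises the expected number of edges between two
parts by $k^2pq^{k^2}/(1-q^{k^2})$, and inside a part by $\Ot(\rho)$. So, given
$\cM_\sigma$, the variable $e(G)$ has mean $pM+D+\Ot(n\rho)$ and variance
$Mpq+\Ot(n)$. By Lemma~\ref{lem:tilt},
\begin{equation}\label{eq:edgetilt}
\log\E\big[\one_{\cM_\sigma}\,e^{-\alpha(e(G)-pM)}\big]
=\varphi(s)-\log N(s,0)+o(1).
\end{equation}
Direct differentiation, with $k$ and $s$ fixed, also gives
\begin{equation}\label{eq:dp}
\frac{\partial\varphi}{\partial p}=\alpha M+\Ot(n\rho).
\end{equation}

A \emph{star} of $\sigma$ is a set of pairs $A\times\{v\}$, where $A\in\sigma$
and $v$ lies in no part of $\sigma$. A set of pairs is \emph{empty} if it
contains no edge. Let $Y_\sigma$ be the number of empty stars, and put
\[
U_\sigma=q^{k^2}(\E Y_\sigma-Y_\sigma).
\]
The variable $Y_\sigma$ is binomial with parameters $s(n-sk)$ and $\rho$, and
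is independent of $\cM_\sigma$. In the heavy case, for $s\le2s_1$,
\begin{equation}\label{eq:varU}
\Var U_\sigma=(1+\Ot(\rho))V=V+\Ot(1).
\end{equation}

\section{Excluding larger minors}\label{s:upper}

In this section $p=m/M$ and $0<\eps<1$. Since $e(G)\ge m$ and $e(G)\le m$ each
have probability at least $1/3$ in $G(n,p)$, any monotone event of probability
$o(1)$ in $G(n,p)$ has probability $o(1)$ in $G(n,m)$.

The \emph{deficiency} of a model is the sum of $(k+1-|A|)_+$ over its parts
$A$. A model with $t$ parts has deficiency at least $(k+1)t-n$. Call a part
\emph{tiny} if it has fewer than $k$ vertices.

\begin{lemma}\label{lem:deficiency}
Let $s$ be an integer with $s_1+\eps k/2\le s\le s_1+O(k)$. Then a.a.s.\
$G(n,m)$ has no model of deficiency at least $s$.
\end{lemma}

\begin{proof}
Let $r$ be the number of tiny parts in such a model, and let
$r_0=\lceil\rho^{1/2}s\rceil$. The expected number of models in $G(n,p)$
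consisting of $r_0$ tiny parts is at most
\[
n^{kr_0}\exp\Big(-\binom{r_0}2q^{(k-1)^2}\Big)=o(1),
\]
because $r_0q^{(k-1)^2}\ge\rho^{-1}$. This excludes $r\ge r_0$.

If $1\le r<r_0$ then there are at least $a=s-kr\ge s/2$ small parts. We may
assume that $a\le n/k$. Lemma~\ref{lem:phi} gives $\log\mu(a,0)\le\Ot(r)$. So
the expected number of models with $a$ small and $r$ tiny parts is at most
\[
\mu(a,0)\,n^{kr}\exp\big(-raq^{k(k-1)}\big)\le\exp\big(\Ot(r)-r/\rho\big).
\]
The sum over $r\ge1$ is $o(1)$.

If $r=0$ then there is a model with $s$ small parts, so $s\le n/k$. Since
$\Pr(e(G)=m)\ge n^{-2}$, it follows from~\eqref{eq:edgetilt} that the expected
number of these models in $G(n,m)$ is at most $n^2e^{\varphi(s)+o(1)}$. This is
$o(1)$, as $\varphi(s)\le-\eps k^2L/4$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:gnm}]
Let $t=\lfloor\tau+\eps\rfloor+1$, $s=(k+1)t-n$ and $\ell=t-s$. Then
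$s_*+\eps k\le s\le s_*+O(k)$. If $s\ge s_1+\eps k/2$ then
Lemma~\ref{lem:deficiency} applies. Otherwise $s_*<s_1$, so we are in the heavy
case and $\psi(s)\le-\lambda/2$.

A.a.s.\ $G(n,m)$ is connected, and then every model can be enlarged to a
partition of the vertex set. By Lemma~\ref{lem:deficiency}, it is enough to
show that a.a.s.\ no partition into $t$ parts with deficiency at most $2s_1$ is
a model in $G(n,p)$.

Consider such a partition $\pi$, with $r$ tiny, $a$ small and $b$ large parts.
Let $d=\sum_{A\in\pi}(|A|-k-1)_+$, so that the deficiency is $s+d$. Then
\[
s+d-kr\le a\le s+d,\qquad\ell-2d-r\le b\le\ell+kr,
\]
and $b=(1-\Ot(\rho^2))n/(k+1)$ by~\eqref{eq:heavy}. At most $kr+(k+2)d$
vertices lie outside the small and large parts, and they can be partitioned in
$\exp(\Ot(d+r))$ ways. A tiny part is joined to all the large parts with
probability at most $\exp(-bq^{k^2-1})\le e^{-\lambda/(2\rho)}$.
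Using~\eqref{eq:partials} to compare $\mu(a,b)$ with $\mu(s,\ell)$, we find
that the expected number of these models with given $d$ and $r$ is at most
\begin{equation}\label{eq:profiles}
\mu(s,\ell)\exp\Big(-\frac{\lambda d}2-\frac{\lambda r}{3\rho}\Big).
\end{equation}
Since $\log\mu(s,\ell)\le\psi(s)+V/2\le\Ot(\lambda)$, the terms with $r\ge1$
sum to $o(1)$. The terms with $r=0$ sum to at most $(1+o(1))\mu(s,\ell)$.

Define $u$ by $u\sqrt{V/2}=\sqrt{\varphi(s)_+}+\omega$. If $u\ge1$ then
$\log\mu(s,\ell)\le\psi(s)+\omega^2\to-\infty$ and we are done. So assume that
$u<1$. By Markov's inequality applied to $e^{uU_\sigma}$, together with
Lemma~\ref{lem:tilt} and~\eqref{eq:varU}, the expected number of models
$\sigma$ with $s$ small parts and $U_\sigma\ge uV$ is at most
\[
\exp\big(\varphi(s)-u^2V/2+\Ot(1)\big)\le\exp\big(-\omega^2+\Ot(1)\big)=o(1).
\]

Now let $\pi$ have $r=0$, and let $\sigma$ be its first $s$ small parts in some
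fixed order. Put $\gamma=1-u$. The variable $e^{-\gamma U_\sigma}$ is a product
of independent factors, one for each $A\in\sigma$ and
$A'\in\pi\setminus\sigma$. Conditioning on an edge between $A$ and $A'$ removes
the largest value of this factor, and so lowers its mean. If $A'$ is large,
the mean is multiplied by
\[
\frac{1-\tilde\rho^{\,k+1}}{1-\rho^{k+1}}
=\exp\Big(-(1+\Ot(\rho))\,\gamma(k+1)q^{2k^2+k}\Big),
\]
where $\tilde\rho/(1-\tilde\rho)=\exp(\gamma q^{k^2})\rho/(1-\rho)$. There are
$sb$ factors of this kind. Therefore
$\E[e^{-\gamma U_\sigma}\mid\cM_\pi]\le\exp(\gamma^2V/2-\gamma V+\Ot(1))$, and
\[
\Pr(U_\sigma<uV\mid\cM_\pi)\le\exp\big(-\gamma^2V/2+\Ot(1)\big).
\]
Hence the expected number of models $\pi$ with $r=0$ and $U_\sigma<uV$ is at
most
\[
\mu(s,\ell)\exp\big(-\gamma^2V/2+\Ot(1)\big)=\exp\big(\psi(s)+o(\lambda)\big)=o(1).
\qedhere
\]
\end{proof}

\section{Interaction between two partitions}\label{s:pair}

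From here until Section~\ref{ss:proofs}, we assume only that $k,s,\ell$ are
nonnegative integers with $sk+\ell(k+1)=n$ and
\begin{equation}\label{eq:standing}
q^{k^2}=n^{-1+o(1)},\qquad sw_1\le(2+o(1))kL,\qquad nw_3\le(2+o(1))k^2L .
\end{equation}
All partitions will have $s$ small and $\ell$ large parts. We write $\sigma$
and $\sigma'$ for the families of small parts of partitions $\pi$ and $\pi'$.

A partition divides the pairs of vertices into \emph{blocks}. There is a
\emph{cross block} between every two parts, and an \emph{inner block} within
each part. A cross block \emph{succeeds} if it contains an edge, and an inner
block succeeds if it forms a connected graph on its part.

\subsection{The planted measures}

Fix a parameter $u=u(n)\in[0,1]$. Let $\Q_\sigma$ be the probability measure
whose density with respect to $\Pr$ is
\[
R_\sigma\;\propto\;\one_{\cM_\sigma}\exp\big(-\alpha e(G)+uU_\sigma\big).
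\]
(If $s=0$ then $\Q_\sigma=\Pr$.)

Let $B$ be a cross block of $\pi$ which involves a large part. It is a union of
\emph{atoms} which are independent and identically distributed under
$\Q_\sigma$: either $k+1$ stars, or $(k+1)^2$ single pairs. Define a function
with $\Q_\sigma$-mean $1$ by
\[
g_B\;\propto\;\one(B\text{ succeeds})\,
\exp\big(\beta_B\cdot\#\{\text{empty atoms of }B\}\big),
\]
where $\beta_B$ is chosen so that reweighting $\Q_\sigma$ by $g_B$ leaves the
law of each atom unchanged. If there are $r$ atoms, each empty with probability
$\nu$, this condition reads
\[
\frac{\tilde\nu-\tilde\nu^r}{1-\tilde\nu^r}=\nu,\qquad\text{where}\quad
\frac{\tilde\nu}{1-\tilde\nu}=\frac{e^{\beta_B}\nu}{1-\nu}.
\]
The intermediate value theorem gives a solution with
$\beta_B=(1+O(\delta))\nu^{r-1}$. Thus $\beta_B=(1+\Ot(\delta))q^{k^2}$ if $B$
involves a small part, and $\beta_B=\Ot(1/n)$ otherwise. For the inner block of
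a large part, let $g_B\propto\one(B\text{ succeeds})$, again with
$\Q_\sigma$-mean $1$.

Let $\Q_\pi$ be the measure with density
\[
R_\pi=R_\sigma\prod_Bg_B,
\]
and let $\E_\pi$ denote its expectation. This measure is supported on
$\cM_\pi$. The blocks of $\pi$ are independent under it, so
$R_\pi=\prod_Bf_B$, where $f_B$ is the density of the marginal on $B$.

For a suitably large constant $C_0$, put $\eta=L^{C_0}\rho$. Put
$\delta_B=L^{C_0}(q^{k^2}+1/n)$ for cross blocks involving a small part, and
$\delta_B=L^{C_0}/n$ for the other cross blocks. Note that $\delta_B\le\delta$.
A cross block fails with $\Pr$-probability at most $\delta_B$, and an inner
block with probability at most $\eta$. Both $f_B$ and $g_B$ have the form
\begin{equation}\label{eq:form}
\one(B\text{ succeeds})\cdot
\begin{cases}1+O(\delta_B)&\text{for cross blocks,}\\
1+O(\eta)&\text{for inner blocks.}\end{cases}
\end{equation}
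This has the following consequences for the marginal densities of $\Q_\pi$ with
respect to $\Pr$.
\begin{itemize}
\item[(M1)] On any set of $\Ot(1)$ pairs, the density is at most $2$.
\item[(M2)] On at most $2k+2$ pairs of one cross block, it is $1+O(\delta)$.
\item[(M3)] On a single pair of an inner block, it is $1+O(\eta)$.
\end{itemize}

Let $j(e)$ be the number of ends of the pair $e$ which lie in small parts of
$\pi$. If $e$ is in a cross block, then it is an edge with the same probability
under $\Q_\pi$ as under $\Q_\sigma$. This probability is $p+\zeta_{j(e)}$,
where
\[
\zeta_0=-\alpha pq+O(\delta^2),\qquad\zeta_1=\zeta_0+O(\rho q^{k^2}),\qquad
\zeta_2=\zeta_0+pq^{k^2}+O(\delta^2).
\]
Summing over all $M$ pairs, and using $\alpha pqM=D$, we obtain the balance
condition
\begin{equation}\label{eq:balance}
\sum_e\zeta_{j(e)}=\Ot(n\rho).
\end{equation}

\subsection{The interaction estimate}

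Fix a second partition $\pi'$. Suppose that exactly $a$ small and $b$ large
parts are \emph{shared}, meaning that they belong to both partitions. An
unshared part of $\pi'$ is \emph{dirty} if it contains two vertices from one
part of $\pi$, and \emph{clean} otherwise. Let $X$ be the number of dirty
parts. With $j'(e)$ defined from $\pi'$, put
\[
\Xi=\frac1{pq}\sum_e\zeta_{j(e)}\,\zeta_{j'(e)} .
\]
We consider three functions, each associated with a point $c_i$:
\begin{align*}
F_0&=R_{\pi'},&c_0&=(0,0);\\
F_1&=\one_{\cM_{\sigma'}}\prod_Bg_B,&c_1&=(s,0);\\
F_2&=\one_{\cM_{\pi'}},&c_2&=(s,\ell).
\end{align*}
In $F_1$ the functions $g_B$ are those belonging to $\pi'$. Let $\Delta_i$ be
the $\ell^1$-distance from $(a,b)$ to $c_i$.

\begin{lemma}\label{lem:pair}
For $i=0,1,2$, uniformly in $\pi'$,
\[
\log\E_\pi F_i\le W(a,b)-W(c_i)+O\big((s-a)bw_3\big)
+\Ot(\rho)(1+X+\Delta_i)+\one(i=0)\,\Xi .
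\]
\end{lemma}

\begin{proof}
Write $F_i=\prod_Bf'_B$, where $B$ runs over the blocks of $\pi'$. Each factor
has the form~\eqref{eq:form}, and some factors are simply indicators of
success. We use $C$ for blocks of $\pi$. A block is \emph{shared} if it is a
block of both partitions. Under $\Q_\pi$, each shared block is independent of
all other pairs.

Call a cross block of either partition \emph{exceptional} if it meets an inner
block of the other. Each part is involved in at most $(k+1)^2$ exceptional
blocks, so by~\eqref{eq:standing},
\begin{equation}\label{eq:exceptional}
\sum_{B\text{ exceptional}}\delta_B=\Ot(1)
\end{equation}
for each of the two partitions. Call a cross block of $\pi'$ \emph{simple} if
it is unshared, is not exceptional, and involves no dirty part. A simple block
meets each block of $\pi$ in at most $k+1$ pairs.

Join two unshared blocks of $\pi'$ if they meet a common block of $\pi$. This
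gives a dependency graph for their factors under $\Q_\pi$, with maximum degree
at most $(k+1)^4$. The factors are independent under $\Pr$. So by (M1), the
hypothesis of Lemma~\ref{lem:product}(a) holds for all unshared blocks, with
$O(\eta)$ in place of $\eta$, and that of Lemma~\ref{lem:product}(b) holds for
the unshared cross blocks.

\medskip\noindent\emph{Step 1: inner blocks.}
Bound each indicator factor of an inner block by $1$. Bound the other factors
of shared or dirty inner blocks by $1+O(\eta)$; there are at most $\Delta_i+X$
of these.

Let $B$ be a remaining inner block, so that its part is clean, and let $S$ be
any set of other unshared blocks. The pairs of $B$ lie in distinct exceptional
blocks $C$ of $\pi$. Under $\langle\cdot\rangle_S$, the conditional law of $B$
given all other pairs is the same as under $\Q_\pi$. Unless some $C\setminus B$
is empty, this law has density $1+O(\sum_C\delta_C)$ with respect to $\Pr$. By
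Lemma~\ref{lem:product}(a), the set $C\setminus B$ is empty with probability
$O(\delta_C)$. Since $\E|f'_B-1|=O(\eta)$ and $f'_B\le1+O(\eta)$, we get
\[
\langle f'_B\rangle_S\le\E f'_B+O\Big(\eta\sum_C\delta_C\Big).
\]
Here $\E f'_B=1$ if $i=0$, and $\E f'_B=1+\Ot(\eta\alpha)$ if $i=1$. Each $C$
occurs for at most $(k+1)^2$ blocks $B$. So by~\eqref{eq:exceptional}, removing
these factors one at a time costs a total factor $\exp(\Ot(\rho))$.

\medskip\noindent\emph{Step 2: covariances.}
By (M2), the marginal density of $\Q_\pi$ on the union of two simple blocks is
$1+\Ot(\delta)$. So the covariance of their factors is $\Ot(\delta^3)$. For any
two distinct unshared cross blocks the covariance is $O(\delta^2)$, by (M1),
and only $\Ot(n(1+X))$ unshared cross blocks are not simple.
Lemma~\ref{lem:product}(b) and Step~1 now give
\begin{equation}\label{eq:decoupled}
\log\E_\pi F_i\le\sum_{B\text{ cross}}\log\E_\pi f'_B+\Ot(\rho)(1+X+\Delta_i).
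\end{equation}
For a cross block $B$, let $w_B=-\log\Pr(B\text{ succeeds})$ and
\[
\theta_B=w_B\,\one(B\text{ is shared})-w_B\,\one(f'_B\text{ is an indicator}).
\]
Then $\sum_B\theta_B=W(a,b)-W(c_i)$, and it remains to compare
$\log\E_\pi f'_B$ with $\theta_B$. In all cases
\begin{equation}\label{eq:mean}
\log\E f'_B=-w_B\,\one(f'_B\text{ is an indicator})+\Ot(\delta^2).
\end{equation}
This is exact for indicators and for $i=0$. For a factor $g_B$, it holds
because $g_B$ has $\Q_{\sigma'}$-mean $1$, while $\Q_{\sigma'}$ has density
$1+\Ot(\delta)$ on $B$ and $\E|g_B-1|=O(\delta)$.

\medskip\noindent\emph{Step 3: shared and simple blocks.}
For these blocks,
\begin{equation}\label{eq:crude}
\log\E_\pi f'_B=\theta_B+\Ot(\delta^2).
\end{equation}
For simple blocks this follows from (M2) and~\eqref{eq:mean}. For a shared
block, $f_B$ and $f'_B$ are both $1+O(\delta)$ on the event of success, so
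$\E[f_Bf'_B]=(1+O(\delta^2))\,e^{w_B}\,\E f'_B$. We may use~\eqref{eq:crude} for
$\Ot(n\Delta_i)$ blocks, since $n\delta^2=n^{-0.8}$. For the others we need a
more exact calculation.

If $i=2$, use~\eqref{eq:crude} for the unshared blocks. For shared blocks
$\E_\pi f'_B=1$ and $\theta_B=0$.

If $i=1$, use~\eqref{eq:crude} when a part of $B$ meets a shared large part, or
meets an unshared small part of either partition. Any other shared block joins
two small parts, so $\E_\pi f'_B=1$ and $\theta_B=0$. In any other simple block
$B$, the atoms are also atoms of $\pi$, and they lie in distinct blocks of
$\pi$. By the choice of $\beta_C$, they therefore have the same joint law under
$\Q_\pi$ as under $\Q_{\sigma'}$. Again $\E_\pi f'_B=1$ and $\theta_B=0$.

If $i=0$, use~\eqref{eq:crude} when $B$ involves a shared part. In any other
simple block, the pairs are independent under $\Q_\pi$. Writing $x_e$ for the
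indicator that $e$ is an edge,
\[
\E_\pi f'_B=\E\Big[f'_B\prod_{e\in B}
\Big(1+\frac{\zeta_{j(e)}(x_e-p)}{pq}\Big)\Big]
=1+\frac1{pq}\sum_{e\in B}\zeta_{j(e)}\zeta_{j'(e)}+\Ot(\delta^3).
\]
Here the terms of degree at least two have mean zero under $\Pr$, and
$\E|f'_B-1|=O(\delta)$. Summing over these blocks gives $\Xi$, apart from
$\Ot(n(1+X+\Delta_0))$ omitted pairs which contribute $O(\delta^2)$ each, and
an error $\Ot(n^2\delta^3)$.

\medskip\noindent\emph{Step 4: the remaining blocks.}
An exceptional block $B$ involves no shared part. If both its parts are clean,
then it meets each cross block of $\pi$ in at most two pairs, and each inner
block in at most one. By (M2), (M3) and~\eqref{eq:mean},
$\log\E_\pi f'_B=\theta_B+\Ot(\eta\delta_B+\delta^2)$, and these errors sum to
$\Ot(\rho)$ by~\eqref{eq:exceptional}. There are $\Ot(X)$ exceptional blocks
which involve a dirty part, and each gives an error $O(\delta)$.

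Finally, let $B=A'\times A''$ be non-exceptional, with $A'$ dirty. Let $C$ run
over the blocks of $\pi$ which meet $B$, all of which are cross blocks.
By~\eqref{eq:form},
\[
\E_\pi f'_B-\E f'_B=\E\Big[\Big(\prod_Cf_C-1\Big)(f'_B-1)\Big]
\le\sum_Cq^{|B\cup C|}+\Ot(\delta^2).
\]
Write $C=A_1\times A_2$, where $A_1$ meets $A'$ and $A_2$ meets $A''$. Then
$B\cap C=(A'\cap A_1)\times(A''\cap A_2)$, and $A_1\ne A'$. Fix $A'$ and sum
over $A''$ and $C$.

We always have $|B\cup C|\ge k^2+k$. So the $\Ot(s)$ terms in which $A''$ or
$A_2$ is small contribute $\Ot(sq^{k^2}\rho)=\Ot(\rho)$. If both are large then
\[
|B\cup C|\ge(k+1)\,|A'\cup A_1|+|A'\cap A_1|\,\one(A''\ne A_2).
\]
This is at least $(k+1)^2+k-1$ unless $|A'\cup A_1|=k+1$ and $A''=A_2$. Apart
from that case, these terms contribute $\Ot(nq^{(k+1)^2}\rho)=\Ot(\rho)$.

In the case left over, $A''$ is one of the $b$ shared large parts. Also one of
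$A'$, $A_1$ is an unshared small part. It has at least $k-1$ vertices in the
other, and so determines the other. Thus, over all $A'$ together, this case
contributes at most $2(s-a)bq^{(k+1)^2}$. Substituting Steps~3 and~4
into~\eqref{eq:decoupled} completes the proof.
\end{proof}

\section{The second moment}\label{s:second}

Let $N_1=N(s,0)$ and $N_2=N(s,\ell)$, so that $N_2$ is the number of
partitions. Let $\cG_\pi$ be the event that $R_\pi\le N_2/k$ and, if $s\ge1$,
that $R_\sigma\le N_1/k$.

\begin{lemma}\label{lem:second}
Under the assumptions~\eqref{eq:standing},
$\Pr(h(G)\ge s+\ell)\ge\Q_\pi(\cG_\pi)^2-o(1)$.
\end{lemma}

\begin{proof}
Let $R=N_2^{-1}\sum_\pi R_\pi\one_{\cG_\pi}$. If $R>0$ then $h(G)\ge s+\ell$,
and $\E R=\Q_\pi(\cG_\pi)$. By the Cauchy--Schwarz inequality, it suffices to
show that $\E R^2\le1+o(1)$. For any fixed $\pi$, symmetry gives
\begin{equation}\label{eq:ER2}
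\E R^2\le\frac1{N_2}\sum_{\pi'}\E_\pi\big[R_{\pi'}\one_{\cG_{\pi'}}\big].
\end{equation}
Put $K_0=1$, $K_1=N_1/k$ and $K_2=N_2/k$. Then
$R_{\pi'}\one_{\cG_{\pi'}}\le K_iF_i$ for each $i$, provided that $s\ge1$ when
$i=1$.

We first average the terms $X$ and $\Xi$ in Lemma~\ref{lem:pair}. Fix $a$ small
and $b$ large parts of $\pi$, and partition the other $n'$ vertices uniformly
at random. The number of ways to do this is $\Pi(s-a,\ell-b)$, where
\[
\Pi(a',b')=\frac{(a'k+b'(k+1))!}{a'!\,b'!\;k!^{a'}(k+1)!^{b'}} .
\]
Order the new parts, of which there are at most $n'/k$. The probability that
$r$ specified new parts each contain two vertices from one part of $\pi$ is at
most
\[
\frac{k^{2r}(n'k)^r}{n'(n'-1)\cdots(n'-2r+1)}\le\Big(\frac{e^2k^3}{n'}\Big)^r.
\]
So the average of $(1+y)^X$ is at most $\exp(e^2k^2y)$ for $y\ge0$. This is
$1+o(1)$ when $y=\Ot(\rho)$.

The quantity $\Xi$ depends only on the number $I$ of vertices which lie in
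small parts of both partitions. It changes by $O(n\delta^2)$ when $I$ changes
by $1$. Its average over all $\pi'$ is $(\sum_e\zeta_{j(e)})^2/(Mpq)=o(1)$,
by~\eqref{eq:balance}. When the $a+b$ parts are fixed, $I-ak$ is
hypergeometric, and the mean $\bar I$ of $I$ differs from its unconditioned
value by $O(k(a+b))$. Since the standard deviations are $O(\sqrt n)$,
\[
\Xi\le o(1)+O(n\delta^2)\big(|I-\bar I|+k(a+b)\big).
\]
Hoeffding's inequality~\cite{Hoe} gives probability at most $2e^{-2y^2/n}$ to
the event $|I-\bar I|\ge y$. Hence the average of $e^{2\Xi}$ is at most
$\exp(o(1+a+b))$.

By Cauchy--Schwarz and Lemma~\ref{lem:pair}, the partitions $\pi'$ which share
exactly $a$ small and $b$ large parts with $\pi$ contribute
to~\eqref{eq:ER2} at most
\[
\Gamma_i=K_i\binom sa\binom\ell b\frac{\Pi(s-a,\ell-b)}{N_2}
\exp\Big(W(a,b)-W(c_i)+O\big((s-a)bw_3\big)+o(1+\Delta_i)\Big).
\]
We are free to choose $i$ for each $(a,b)$.

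Call $a$ \emph{high} if $sw_1>\frac32kL$ and $a>\frac34s$.
By~\eqref{eq:standing},
\[
\binom a2w_1\le\Big(\frac34+o(1)\Big)akL\quad\text{if $a$ is not high},
\]
while
\[
\binom s2w_1-\binom a2w_1\ge\frac54(s-a)kL\quad\text{if $a$ is high}.
\]
Define high values of $b$ in the same way, using $\ell$ and $w_3$. The
corresponding inequalities hold for $b$. Also $sw_2=\Ot(\rho)$, so $abw_2$ and
$(s-a)bw_3$ are both $o(b)$.

\medskip\noindent\emph{Case 1: neither $a$ nor $b$ is high.}
Take $i=0$. For $a=b=0$ we have $\Gamma_0=1+o(1)$. Otherwise we use
\[
\binom sa\binom\ell b\frac{\Pi(s-a,\ell-b)}{N_2}
=\frac{\binom sa^2\binom\ell b^2}{N(a,b)}\le\exp\big(-(1-o(1))(a+b)kL\big).
\]
This gives $\Gamma_0\le e^{-(a+b)kL/5}$. The total from this case is $1+o(1)$.

\medskip\noindent\emph{Case 2: $a$ is high and $b$ is not.}
Take $i=1$, and put $a'=s-a$. We have $N_2/N_1=\Pi(0,\ell)$ and
$\Pi(a',\ell-b)\le n^{ka'}\Pi(0,\ell-b)$. Moreover
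\begin{equation}\label{eq:Pi}
\frac{\Pi(0,j)}{\Pi(0,j-1)}=\binom{j(k+1)-1}k\ge j^k .
\end{equation}
Writing $(\ell)_b$ for the falling factorial, it follows that
\[
\Gamma_1\le\frac{e^{-a'kL/5}}{k\,b!}\cdot
\frac{\exp\big(\binom b2w_3+o(1+b)\big)}{(\ell)_b^{\,k-1}} .
\]
If $\ell w_3\le1$ then the last fraction is $O(e^b)$. Otherwise
$\ell=n^{1-o(1)}$, and the fraction is $O(1)$ because $(\ell)_b\ge(\ell/e)^b$
and $b$ is not high. The total from this case is $O(1/k)$.

\medskip\noindent\emph{Case 3: $b$ is high.}
Take $i=2$, and put $a'=s-a$ and $b'=\ell-b$. Then
$W(s,\ell)-W(a,b)\ge a'bw_2+\frac54b'kL$. Here $bw_2\ge kL/\rho$ and
$w_3=o(w_2)$. Therefore
\[
\Gamma_2\le\frac{n^{(k+2)(a'+b')}}k
\exp\Big(-\frac{a'kL}{2\rho}-\frac54b'kL+o(1+a'+b')\Big).
\]
The total from this case is also $O(1/k)$, so $\E R^2\le1+o(1)$.
\end{proof}

\subsection{Proofs of the main results}\label{ss:proofs}

We return to the value of $k$ defined in the introduction.

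\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:gnm}]
Let $0<\eps<1$ and $t=\lfloor\tau-\eps\rfloor$. By passing to subsequences, we
may assume that one of the following three cases holds for all $n$.

\medskip\noindent\emph{Case 1: $(n,p)$ is heavy and $t\ge n/(k+1)$.}
Put $s=(k+1)t-n$ and $\ell=t-s$. Then $0\le s\le s_*-\eps k$,
so~\eqref{eq:standing} holds and $\psi(s)\ge\lambda/2$. Take $u=0$ if $s=0$,
and otherwise define $u$ by
\[
u\sqrt{V/2}=\min\Big\{\sqrt{V/2},\ \big(\sqrt{\varphi(s)}-\omega\big)_+\Big\}.
\]
We show that $\Q_\pi(\cG_\pi)\to1$.

Suppose that $s\ge1$, so that $\varphi(s)\ge kL/5$. The measure $\Q_\sigma$ is
obtained by tilting $\Pr(\cdot\mid\cM_\sigma)$ by $T=-\alpha e(G)+uU_\sigma$.
We have $\alpha n=\Ot(\rho^2)$ by~\eqref{eq:heavy} and~\eqref{eq:alpha}. So
by~\eqref{eq:varU}, the standard deviation of $T$ is
$\varsigma=u\sqrt V+o(1)$.

Passing from $\Q_\sigma$ to $\Q_\pi$ preserves the law of each atom. It changes
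the mean of $T$ only through the inner blocks, by $\Ot(\alpha n\rho)=o(1)$, and
changes its variance by $\Ot(n^2\delta^3+n\delta^2)=o(1)$. So, by
Lemma~\ref{lem:tilt}, under $\Q_\pi$ we have
\[
\log R_\sigma\le\log N_1-\varphi(s)+\varsigma^2/2+O_P(\varsigma)+o_P(1).
\]
If $u=0$ then $\varsigma=o(1)$. If $u>0$ then
$\varsigma^2/2\le\varphi(s)-\omega\sqrt{\varphi(s)}/2$. In either case
$R_\sigma\le N_1/k$ a.a.s.

Next, for any $s\ge0$, the measure $\Q_\pi$ is obtained by tilting
$\Pr(\cdot\mid\cM_\pi)$. Up to an additive constant, the exponent is
\[
-\alpha e(G)-(1-u+\Ot(\delta))\,U_\sigma
+\Ot(1/n)\cdot\#\{\text{non-edges between large parts}\},
\]
with deterministic coefficients. Its standard deviation is
$(1-u)\sqrt V+\Ot(1)$, and
\[
(1-u)\sqrt{V/2}\le\big(\sqrt{V/2}-\sqrt{\varphi(s)}\big)_++\omega .
\]
Lemma~\ref{lem:tilt} now shows that
$\log R_\pi\le\log N_2-\psi(s)+o_P(\lambda)$ under $\Q_\pi$. Hence
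$\Q_\pi(\cG_\pi)\to1$. By Lemma~\ref{lem:second}, a.a.s.\ $h\ge t$ in $G(n,p)$,
and so also in $G(n,m)$.

\medskip\noindent\emph{Case 2: $(n,p)$ is light.}
With $s=(k+1)t-n$ and $\ell=t-s$, we have $s_1-O(k)\le s\le s_1-\eps k$.
So~\eqref{eq:standing} holds, and
\begin{equation}\label{eq:light}
nq^{(k+1)^2}\le1,\qquad\varphi_k(s)\ge\eps k^2L/5 .
\end{equation}
We use nothing else about $k$ in this case.

Fix a constant $z>0$ and define $\hat p$ by $\hat pM=m+z\sqrt{Mpq}$. Construct
the planted measures with $\hat p$ in place of $p$, and with $u=0$.
By~\eqref{eq:edgetilt} and~\eqref{eq:dp}, on $\cM_\sigma$ we have
\[
\log R_\sigma=\log N_1-\varphi_k(s)-\hat\alpha\,(e(G)-m)+o(1),
\]
where $\hat\alpha$ is the value of $\alpha$ at $\hat p$, and $\varphi_k$ is
evaluated at $p$. Since $\hat\alpha n=O(k^2L)$, there is a constant $c>0$,
independent of $z$, such that
\[
e(G)\ge m-c\sqrt{Mpq}\quad\text{implies}\quad R_\sigma\le N_1/k^2 .
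\]
Under $\Q_\pi$, the variable $e(G)$ is a sum of independent terms of size
$\Ot(1)$. Its mean is $\hat pM+o(n)$ by~\eqref{eq:balance}, and its variance is
$(1+o(1))Mpq$. So the condition on $e(G)$ holds with probability
$\Phi(z+c)+o(1)$, where $\Phi$ is the standard normal distribution function.

By~\eqref{eq:form} and~\eqref{eq:light},
\[
\E_\pi[R_\pi/R_\sigma]=\prod_B\E_{\Q_\sigma}g_B^2
=\exp\Big(O\big(s\ell w_2+\ell^2w_3+\ell\eta+\ell n\delta^2\big)\Big)
=e^{o(\ell)} .
\]
Also $N_2/N_1\ge\ell!$ by~\eqref{eq:Pi}. Markov's inequality shows that
$R_\pi/R_\sigma\le kN_2/N_1$ a.a.s.\ under $\Q_\pi$. Thus
$\Q_\pi(\cG_\pi)\ge\Phi(z+c)-o(1)$, and Lemma~\ref{lem:second} gives
\[
\Pr\big(h(G(n,\hat p))<t\big)\le2\Phi(-z-c)+o(1).
\]
On the other hand, $G(n,\hat p)$ has at most $m$ edges with probability
$\Phi(-z)+o(1)$, and the event $h<t$ is decreasing. Therefore
\[
\limsup_{n\to\infty}\,\Pr\big(h(G(n,m))<t\big)\le\frac{2\Phi(-z-c)}{\Phi(-z)} .
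\]
The right-hand side tends to $0$ as $z\to\infty$.

\medskip\noindent\emph{Case 3: $(n,p)$ is heavy and $t<n/(k+1)$.}
Here $s_*=O(k)$, so $\psi(s_*)=0$. Put $j=k+1$ and $s=(j+1)t-n$, so that
\[
n/j-s=(j+1)(n/j-t)=O(k).
\]
By Lemma~\ref{lem:psi}, $0\le\varphi_j(n/j)\le\Ot(\lambda)$, and
so~\eqref{eq:full} gives $nq^{j^2}\sim2j^2L$. By~\eqref{eq:phiprime} for $j$, we
have $\varphi_j'\le-jL/2$ on $[s,n/j]$.

If $s_*\ge1$ then $\varphi_j(s)\ge\varphi_j(n/j)\ge\lambda/2-\Ot(1)$. If
$s_*<1$ then $t\le n/j-\eps/2$, and hence $\varphi_j(s)\ge\eps j^2L/4$. In both
cases~\eqref{eq:standing} and~\eqref{eq:light} hold with $j$ in place of $k$,
and the argument of Case~2 applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gnp}]
Conditioned on having $m$ edges, $G(n,p)$ is distributed as $G(n,m)$. So
Theorem~\ref{thm:gnm} gives
\[
h(G(n,p))=\big\lfloor\tau\big(n,\,p+Z_n\sqrt{pq/M}\big)+o_P(1)\big\rfloor .
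\]
It remains to compare $\tau$ at $p$ and at $\hat p=p+O(1/n)$.

Suppose first that $k$ is the same at $p$ and $\hat p$. By~\eqref{eq:alpha},
\eqref{eq:dp} and Lemma~\ref{lem:phi}, the root $s_1$ changes by $O(k)$. If
$ks_1/n\to x<1$, then at $s_1$ we have $\alpha M\sim s_1k^3L/q$ and
$\varphi'\sim-kL$. The change in $s_1$ is then
\[
\frac{xkn}{q}(\hat p-p)+o(k).
\]
Dividing by $k+1$ gives both assertions in the light case.

In the heavy case $ks_1/n\to0$, so $s_1$ changes by $o(k)$. Also $\psi$ changes
by $\Ot(\rho^{-1/2})=o(\lambda)$. By Lemma~\ref{lem:psi}, $s_*$ changes by
$o(k)$, which gives both assertions with $x=0$. There is no jump between the
light and heavy cases. Indeed, if $1<nq^{(k+1)^2}\le2$ then
$\psi(s_1)\ge(1-o(1))nL-\Ot(n\rho)>0$, and so $s_*=s_1$.

Finally, suppose that $k$ changes. Then for some $j$, the quantity
$\varphi_j(n/j)$ changes sign between $p$ and $\hat p$. By~\eqref{eq:dp} it is
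$O(j^2L)$ at both points. Where it is negative, we have $k=j$, the light case
holds, and $s_1=n/j-O(k)$. Where it is nonnegative, we have $k=j-1$, the heavy
case holds, and $s_*\le1$ by Lemma~\ref{lem:psi}. So $\tau=n/j+O(1)$ at both
points, as required for the first assertion. The hypotheses of the second
assertion exclude this situation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In both parts $L\sim j^2\log(1/q)$. By~\eqref{eq:full} we have $k=j$, and
$(n,p)$ is light. Thus $s_*=s_1\sim2jLq^{-j^2}$.

In (i) we have $ks_*/n=O(1/j)$, so Theorem~\ref{thm:gnp} applies with $x=0$.
The values of $\log n$ which are not covered form intervals of length
$O(\log j)$, separated by intervals of length $\Theta(j)$. This proves the
statement about density.

In (ii) we have $ks_*/n\to x>0$. The claim follows from Theorem~\ref{thm:gnp},
since the normal distribution has unbounded support.
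\end{proof}

\end{document}
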